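\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Fibonacci groups, $F(r,n)$: a complete classification of the hyperbolic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $r\geq 4$ and every $n$, whether the Fibonacci group $F(r,n)$ is hyperbolic. It is infinite and hyperbolic exactly when $n\geq 7$, $n$ divides none of $r$, $r-1$, $2r+2$, and $r\not\equiv 5 \pmod 8$ if $n=8$. In these cases a curvature argument gives a linear isoperimetric inequality with a constant independent of $r$ and $n$. In all other cases the group is finite or contains $\Z^2$. As the cases $r=2,3$ are known, this completes the classification of the hyperbolic Fibonacci groups.
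\end{abstract}

\section{Introduction}
For $r,n\geq 2$, the Fibonacci group $F(r,n)$ has the presentation
\begin{equation}\label{pres}
\langle x_0,\dots,x_{n-1}\mid x_ix_{i+1}\cdots x_{i+r-1}=x_{i+r},\ i=0,\dots,n-1\rangle
\end{equation}
with suffixes read mod $n$. The group $F(2,n)$ is hyperbolic if and only if $n\neq 6$. The infinite hyperbolic cases are $n\geq 8$ even \cite{hkm}, $n=9$ \cite[Section 13.4]{heo}, and $n\geq 11$ odd, which is Chalk's theorem \cite{chalk}. Chalk and Edjvet \cite{ce} went on to prove that $F(r,n)$ is hyperbolic for $r\geq 3$ and $n\geq 6r+1$, and to determine which of the groups $F(3,n)$ are hyperbolic. To our knowledge this is the best previous result. The list of the finite $F(r,n)$ was completed by Edjvet and Juh\'asz \cite{ej}.

We settle all the remaining cases. Call the pair $(r,n)$ \emph{admissible} if
\begin{itemize}
\item $r\geq 4$ and $n\geq 7$,
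\item $n$ divides none of $r$, $r-1$ and $2r+2$, and
\item $r\not\equiv 5\pmod 8$ in the case $n=8$.
\end{itemize}
Theorem~\ref{main} shows that $F(r,n)$ is a torsion-free non-elementary hyperbolic group when $(r,n)$ is admissible, and that every other infinite $F(r,n)$ with $r\geq4$ contains $\Z^2$. In particular the bound $n\geq 6r+1$ improves to $n\geq 2r+3$. This is best possible, because $F(r,2r+2)$ contains $\Z^2$.

The proof has three parts. Lemmas~\ref{reduce} to~\ref{faces} replace van Kampen diagrams by plane graphs in which each relator is a single edge, and classify the vertices and faces of these graphs. Lemmas~\ref{vsum} and~\ref{fsum} and Proposition~\ref{curv} distribute curvature over such a graph, using a table of angles and two rules for transfer across an edge. Lemma~\ref{fix} and Proposition~\ref{flats} then find $\Z^2$ in the groups that are left over.

Several of the tools are standard. We use the extension of $F(r,n)$ by its shift automorphism, as in \cite{ej}, pictures over a free product \cite{howie}, and the methods of weights and curvature distribution \cite{bp,bew,chalk,ce}. The congruences that need separate treatment here are familiar from work on asphericity \cite{pri,dav,bew}, as is the role of triangle groups, and many cases of the asphericity that we obtain along the way were already known. For $n=5$ we rely on the asphericity theorem of \cite{ej}.

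\section{Classifying the vertices and faces of a diagram}
From now on $r\geq 4$, and congruences are mod $n$ unless stated otherwise. In this section we define diagrams, and Lemma~\ref{reduce} shows what a bound on their size says about $F(r,n)$. Lemmas~\ref{verts} and~\ref{faces} describe their vertices and faces.

\subsection{The shift extension}
Let $A=\langle y\rangle\cong\Z$, $B=\langle t\mid t^n\rangle$, $G=A*B$ and
\[
R=y^r\,t\,y^{-1}\,t^{-r}.
\]
The kernel of the homomorphism $G\to\Z_n$ that sends $y$ and $t$ to $1$ is free on the elements $x_i=t^iyt^{-i-1}$, and $t^iRt^{-i}=x_i\cdots x_{i+r-1}x_{i+r}^{-1}$. So $E=G/\langle\langle R\rangle\rangle$ is the semidirect product $F(r,n)\rtimes B$.

Let $X$ be the Cayley complex of (\ref{pres}). The group $E$ acts on $X$, with $t$ fixing the base vertex $v$ and shifting suffixes. The vertex stabilisers are the conjugates of $B$. The edges are permuted freely and transitively, and so are the 2-cells.

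Form a complex $L$ by joining a $K(A,1)$ to a $K(B,1)$ by an arc and attaching a 2-cell along $R$. Then $\pi_1L=E$, and the cover corresponding to $F(r,n)$ is homotopy equivalent to the presentation complex of (\ref{pres}). So $X$ is contractible if $\pi_2L=0$.

\subsection{Diagrams}
Consider a finite connected directed graph, with at least one edge, embedded in the sphere. Loops and multiple edges are allowed. One side of each edge is called \emph{long} and has length $r$. The other side is called \emph{short} and has length $1$. One face is called \emph{outer} and the rest \emph{inner}, and some of the vertices on the outer face are \emph{marked}.

A corner is a \emph{source} if both of its edges point out of its vertex, and a \emph{sink} if both point in. The end of an edge at a vertex has \emph{sign} $\epsilon=+1$ if, looking along the edge away from the vertex, the long side is on the left. Otherwise $\epsilon=-1$. For an integer $s$, the graph is an \emph{$s$-diagram} if the following hold.
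\begin{description}
\item[(D1)] In each inner face, the sides directed clockwise have the same total length as the sides directed anticlockwise.
\item[(D2)] At each unmarked vertex, $\sum_{\rm outward}\epsilon+s\sum_{\rm inward}\epsilon\equiv 0$.
\item[(D3)] Each source or sink that is at an unmarked vertex, or in an inner face, has one long side and one short side.
\end{description}
If $ss'\equiv1$, then reversing every arrow turns an $s$-diagram into an $s'$-diagram.

\begin{lemma}\label{reduce}
Suppose that every $r$-diagram has at least two marked vertices.
\begin{enumerate}
\item[a.] $X$ is contractible.
\item[b.] The element $y$ has infinite order in $E$, and $A\cap B=1$ in $E$.
\item[c.] Suppose also that every $r$-diagram with $k$ marked vertices has at most $Ck$ edges. Then a word of length $\ell$ in the $x_i$ that is trivial in $F(r,n)$ is a product of at most $C\ell$ conjugates of the relators of (\ref{pres}) and their inverses.
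\end{enumerate}
\end{lemma}
\begin{proof}
By transversality, a map from a disc or sphere to $L$ is represented by a picture over $A*B$; see \cite{howie}. A picture consists of small discs, each met by four arcs, and of regions that are alternately of types $A$ and $B$. The corners of each small disc spell $R^{\pm1}$, and the labels round each region have trivial product in $A$ or $B$. Two small discs that are mirror images across an arc can be removed by a homotopy, and so can a closed arc with nothing inside it. We assume that all such removals have been made.

Place a vertex in each $B$-region. Draw an edge through each small disc, directed from the corner $t^{\pm1}$ to the corner $t^{\mp r}$, with its long side facing the corner $y^{\pm r}$. The labels of the $A$-regions give (D1), the labels of the $B$-regions give (D2) with $s=r$, and the absence of mirror pairs gives (D3).

Suppose that some component of the union of the arcs and small discs misses the boundary, and take an innermost one. It contains a small disc, and all of its regions except the outside one have trivial labels. It therefore gives an $r$-diagram with at most one marked vertex, contrary to the hypothesis. In particular every spherical picture is empty, so $\pi_2L=0$. This proves a.

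Now take a picture on a disc whose boundary word has $k$ syllables from $B$. By the last paragraph its regions are simply connected. Mark the vertices of the $B$-regions that meet the boundary; there are at most $k$ of them. Each component of the graph that contains an edge is an $r$-diagram, whose inner faces are $A$-regions that miss the boundary. If $k\leq 1$, there can be no small discs, so the boundary word is trivial in $G$. This proves b. Under the hypothesis of c there are at most $Ck$ small discs. A word of length $\ell$ in the $x_i$ is conjugate in $G$ to a word with $k\leq\ell$, and every conjugate of $R$ in $G$ is conjugate, in the free group on the $x_i$, to a relator of (\ref{pres}). This proves c.
\end{proof}

\subsection{Vertices}
A corner that is neither a source nor a sink has one inward and one outward edge. It is a \emph{long straight} or \emph{short straight} corner if its sides are both long or both short. Otherwise it is a \emph{bend}. A bend is \emph{short-in} or \emph{short-out} according to whether its short side lies on the inward or the outward edge.

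An unmarked vertex with no straight corner is called \emph{pure}. It has \emph{type} $(p,q)$ if it has $p$ outward and $q$ inward edges.

\begin{lemma}\label{verts}
Let $u$ be an unmarked vertex of an $s$-diagram.
\begin{enumerate}
\item[a.] If $u$ is pure of type $(p,q)$, then $p+qs\equiv0$.
\item[b.] There are equally many long straight and short straight corners at $u$.
\item[c.] Suppose that $u$ is not pure. Then it has degree at least $2$. If it has degree $2$, then $s\equiv1$. If it has degree $3$, then $s\equiv2$ or $2s\equiv1$. If it has degree $4$ and has a source, then $s\equiv3$ or $2s\equiv2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Go anticlockwise round $u$. The sign changes from $+$ to $-$ at a long straight corner and from $-$ to $+$ at a short straight corner. By (D3) it changes nowhere else. This gives a and b. In each of the cases listed in c, the $p$ outward edges are consecutive and are separated from the $q$ inward edges by two straight corners. So $p-qs\equiv0$.
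\end{proof}

\subsection{Faces}
The sources and sinks of an inner face alternate, and by (D1) there is at least one of each. They cut the boundary of the face into directed paths, each going from a source to a sink, which we call \emph{slopes}. A slope has type SL if its first side is short and its last side is long. Types LS, SS and LL are defined similarly.

Cutting at the bends as well divides the boundary into \emph{runs}. By (D3) the runs are alternately \emph{short}, consisting of short sides, and \emph{long}, consisting of long sides.

\begin{lemma}\label{faces}
An inner face has as many SL slopes as LS slopes, and as many SS slopes as LL slopes. Moreover, one of the following holds.
\begin{enumerate}
\item[a.] It has an SL slope and an LS slope, or it has an SS slope and an LL slope that both contain bends.
\item[b.] Some slope is a single short run with at least $r$ sides.
\item[c.] Every slope has type SS or LL, some SS slope contains a bend, no LL slope contains a bend, and there are at least $r$ short sides.
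\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there are $2j$ slopes. By (D3), exactly $j$ of them begin with a short side and exactly $j$ end with a short side. The first statement follows.

Assume that a fails. Then the slopes are alternately SS and LL. All the SS slopes are directed one way round the face and all the LL slopes the other way, so by (D1) the two families have the same total length. This length is at least $rj$. If no SS slope contains a bend, then one of the $j$ SS slopes has at least $r$ sides, which is b. Otherwise no LL slope contains a bend, so the total length is a multiple of $r$. The number of short sides is then a positive multiple of $r$, which is c.
\end{proof}

\section{Applying curvature calculations to a diagram}
We give each corner of an $s$-diagram an angle, measured in degrees, from one row of Table~\ref{angles}. Lemma~\ref{vsum} shows that no unmarked vertex is positively curved. Lemma~\ref{fsum} shows the same for inner faces, once some curvature has been moved across edges. Proposition~\ref{curv} adds up these estimates.

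A pure vertex is \emph{special} if it has degree at most $6$ and exactly one inward edge. A corner is \emph{heavy} if it is at a special vertex, or if it is a sink at an unmarked vertex and the corners on either side of it at that vertex are sinks. All other corners are \emph{light}. The rows of the table are used under the following hypotheses.
\begin{center}
\begin{tabular}{ll}
I & $n\geq7$, \ $s\not\equiv 0,1,-1,-2,-3$ \ and \ $2s\not\equiv0,-1,-2$\\
II & $n\geq9$ and $s\equiv-3$\\
III & $n\geq 8$ is even and $s\equiv n/2$\\
IV & $n\geq7$ and $s\equiv-2$\\
V & $n=6$ and $s\equiv-2$\\
VI & $n=6$ and $s\equiv2$\\
VII & $n\geq8$ is even and $s\equiv n/2-1$, \ or \ $n=8$ and $s\equiv5$\\
VIII & $n=6$, $s\equiv3$ and $r\geq9$
\end{tabular}
\end{center}

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|ccccc|cccc|cc}
 & \multicolumn{5}{c|}{light corners} & \multicolumn{4}{c|}{heavy corners} & & \\
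 & source & sink & bend & short & long & source & sink & short-in & short-out & $\tau_1$ & $\tau_2$\\
 & & & & straight & straight & & & bend & bend & & \\ \hline
I    & 72 & 120 & 72 & 108 & 180 & -- & -- & -- & -- & 0 & 0\\
II   & 126 & 120 & 54 & 72 & 180 & -- & -- & -- & -- & 0 & 0\\
III  & 57 & 57 & 57 & 66 & 180 & -- & 180 & -- & 132 & 0 & 70\\
IV   & 60 & 64 & 64 & 52 & 180 & 126 & 104 & 130 & 104 & 66 & 40\\
V    & 60 & 60 & 60 & 60 & 180 & 120 & 120 & 120 & 120 & 60 & 60\\
VI   & 60 & 120 & 90 & 120 & 180 & -- & -- & -- & -- & 0 & 0\\
VII  & 90 & 90 & 90 & 90 & 180 & -- & -- & -- & -- & 0 & 0\\
VIII & 60 & 60 & 60 & 120 & 120 & -- & 180 & 120 & 120 & 0 & 60
\end{tabular}
\caption{Angles and transfers. A dash means that the light angle is used. No heavy angle is smaller than the corresponding light angle.}
\label{angles}
\end{table}

\begin{lemma}\label{vsum}
In each row, the angles at an unmarked vertex add up to at least $360$. Such a vertex has degree at least $3$ or is pure of type $(0,2)$.
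\end{lemma}
\begin{proof}
We use Lemma~\ref{verts} throughout. In particular, the straight corners at a vertex come in pairs, one long and one short. The statement about degrees can be read off from the cases below.
\begin{description}
\item[Row I.] \hfill\\
All angles are at least $72$, which deals with degree at least $5$. A vertex that is not pure has degree at least $3$, so its angle sum is at least $288+72$. The only pure types of degree at most $4$ that the hypothesis allows are $(0,3)$, $(0,4)$ and $(1,3)$. Their sums are $360$, $480$ and $384$.

\item[Row II.] \hfill\\
All angles are at least $54$, which deals with degree at least $7$. A vertex that is not pure has degree at least $4$ and sum at least $252+2\cdot54=360$. A pure vertex of degree at most $6$ has $p=3q$ or $3q-p\geq9$. In the first case the type is $(3,1)$ and the sum is $2\cdot126+2\cdot54=360$. In the second case, either $p=0$ and there are at least three sinks, or $1\leq p\leq2$ and $q\geq4$. There are then at least two sinks, and the sum is at least $240+3\cdot54$.

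\item[Row III.] \hfill\\
All angles are at least $57$, which deals with degree at least $7$. A vertex that is not pure has degree at least $4$ and sum at least $246+2\cdot57=360$. A pure vertex of degree at most $6$ has type $(0,q)$ with $q$ even, $(4,1)$ or $(5,1)$. Type $(0,q)$ has at least two heavy sinks. The other two types are special and have sum at least $4\cdot57+132=360$.

\item[Rows IV and V.] \hfill\\
A pair of straight corners contributes at least $232$ and every other corner at least $60$. This deals with degree at least $6$, and with vertices of degree $5$ that are not pure. Any other vertex that is not pure has degree $4$. In row V its sum is at least $240+120$. In row IV it has no source, so its sum is at least $232+128=360$. The pure types of degree at most $5$ are $(2,1)$, which is special and has sum $360$, and the following:
\begin{center}
\begin{tabular}{l|cccc}
type & $(0,3)$ & $(1,4)$ & $(0,4)$ & $(0,5)$\\
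$n$ & 6 & 7 & 8 & 10\\
sum & $3\cdot120$ & $104+4\cdot64$ & $4\cdot104$ & $5\cdot104$
\end{tabular}
\end{center}

\item[Row VI.] \hfill\\
All angles are at least $60$, which deals with degree at least $6$. A vertex that is not pure has degree at least $3$ and sum at least $300+60$. The pure types of degree at most $5$ are $(0,3)$, $(4,1)$ and $(2,2)$. Each has sum $360$, for either arrangement of the edges in the case $(2,2)$.

\item[Row VII.] \hfill\\
Here $s\not\equiv0,\pm1,\pm2$, \ $2s\not\equiv0,\pm1$ and $3s\not\equiv0$. That is,
\begin{equation}\label{girth}
a+bs\not\equiv0\quad\text{whenever } 0<|a|+|b|\leq3 .
\end{equation}
So the degree is at least $4$, and all angles are at least $90$.

\item[Row VIII.] \hfill\\
All angles are at least $60$, which deals with degree at least $6$. A vertex that is not pure has degree at least $4$ and sum at least $240+120$. The pure types of degree at most $5$ are $(0,2)$ and $(0,4)$, whose sinks are heavy, and $(3,1)$, which is special and has sum $360$.\qedhere
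\end{description}
\end{proof}

The \emph{exterior angle} of a corner is $180$ minus its angle. The \emph{weight} $W(f)$ of a face $f$ is the sum of its exterior angles, plus what it receives and minus what it pays under the following rules.
\begin{description}
\item[(T1)] If a short side goes from a heavy source to a heavy bend, its face receives $\tau_1$ from the face on the other side of the edge.
\item[(T2)] If a short side goes from a heavy bend to a heavy sink, its face receives $\tau_2$ from the face on the other side of the edge. In row VIII this rule applies to long sides as well.
\end{description}
We need to know which sides pay. If $\tau_1\neq0$, every special vertex has type $(2,1)$, so its corners are one source and two bends. Hence \emph{a side that pays $\tau_1$ goes from a bend to a bend}. If $\tau_2\neq0$, every special vertex has at least two outward edges, so an outward edge with a bend on one side has a source on the other. Also, a heavy sink has only sinks next to it. Hence \emph{a side that pays $\tau_2$ goes from a source to a sink}. In both cases the two ends of the side are at unmarked vertices.

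\begin{lemma}\label{fsum}
In each row, the outer face has weight at least $0$ and every inner face has weight at least $360$. In rows I to IV every inner face has weight at least $362$.
\end{lemma}
\begin{proof}
\mbox{}
\begin{description}
\item[Rows I to VII. The weights of runs.] \hfill\\
Define the weight of a short run to be the sum of the exterior angles of its corners, including its two ends, together with anything it receives. Define the weight of a long run to be minus what it pays. Long straight corners have exterior angle $0$, and each source, sink or bend is an end of exactly one short run. So the weight of an inner face is the sum of the weights of its runs.

Table~\ref{runs} gives lower bounds for the weight of a short run with one side. The bound is $\alpha_1$ if the run goes from a source to a bend, $\alpha_2$ if from a bend to a sink, $\beta_1$ if from a bend to a bend, and $\beta_2$ if from a source to a sink. A short run can only begin at a bend that is short-out, and can only end at a bend that is short-in. For example, in row IV the cases with at least one heavy end give
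\begin{align*}
\alpha_1&=54+116=120+50=54+50+\tau_1=170,\\
\alpha_2&=76+116=116+76=76+76+\tau_2=192,
\end{align*}
and in row III they give $\alpha_2=\min\{123+0,\ 48+123,\ 48+0+\tau_2\}=118$. The table also lists the exterior angle $\sigma$ of a short straight corner, the number
\[
\delta=\min\{\beta_1-\tau_1,\ \beta_2-\tau_2,\ \sigma-\tau_1,\ \sigma-\tau_2\},
\]
and the three quantities
\[
W_a=\alpha_1+\alpha_2,\qquad W_b=\beta_2-\tau_2+3\sigma,\qquad W_c=\alpha_1+\alpha_2-\tau_1-\tau_2+2\delta .
\]
In every row $\delta>0$ and $\alpha_1+\alpha_2\geq\beta_1+\beta_2$.

A short run with $m>1$ sides receives no transfer, but it has $m-1$ straight corners. Its weight therefore exceeds the tabulated bound by at least $(m-1)\delta$.

\item[Rows I to VII. Inner faces.] \hfill\\
A long run from a bend to a bend, together with a short run of $m$ sides from a bend to a bend, has weight at least $\beta_1-\tau_1+(m-1)\delta\geq m\delta$. Adding up runs, we obtain these lower bounds for the weight of a slope that has $m$ short sides.
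\begin{center}
\begin{tabular}{ll@{\qquad}ll}
SL & $\alpha_1$ & LS & $\alpha_2$\\
SS with no bend & $\beta_2+(m-1)\sigma$ & LL with no bend & $-\tau_2$\\
SS with a bend & $\alpha_1+\alpha_2-\tau_1+(m-2)\delta$ & LL with a bend & $\beta_1$
\end{tabular}
\end{center}
By Lemma~\ref{faces} we can pair off the SS slopes with the LL slopes, and we may do so in any way we choose. A pair whose SS slope has $m$ short sides has weight at least $m\delta>0$.

In case a of Lemma~\ref{faces}, the two slopes named there have total weight at least $W_a$, since $\beta_1\geq\tau_1$. In case b, the pair containing the named slope has weight at least $\beta_2-\tau_2+(r-1)\sigma\geq W_b$. In case c, the sum over all pairs is at least
$\alpha_1+\alpha_2-\tau_1-\tau_2+(r-2)\delta\geq W_c$. The last three columns of Table~\ref{runs} now give the result.

\item[Rows I to VII. The outer face.] \hfill\\
No exterior angle is negative. A paying side is long, and the exterior angles at its ends add up to at least $\beta_1\geq\tau_1$ or at least $\beta_2\geq\tau_2$, as appropriate. Each of these end corners has only one long side, so it is used only once. Hence the weight is at least $0$.

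\item[Row VIII.] \hfill\\
A paying side starts at a source that is next to a bend at a special vertex of type $(3,1)$. Each source at such a vertex is next to exactly one bend. So a source starts at most one paying side, and at least $60$ of its exterior angle $120$ remains after the payment. This proves the claim for the outer face.

In cases b and c of Lemma~\ref{faces}, an inner face has at least $r\geq9$ short sides. The number of short sides equals the number of sources, plus half the number of bends, plus the number of short straight corners. Each of these corners contributes at least $60$, so the weight is at least $540$.

In case a, share the exterior angle of each source and sink equally between its two slopes. Every slope gets $60$ from its source, so no slope has negative weight. Consider the last bend of a slope that has one. If it is light, it contributes $120$. If it is heavy, it contributes $60$, and the next corner yields another $60$: that corner is straight, or is a light sink, or is a heavy sink, in which case (T2) applies. So each of the two slopes named in case a has weight at least $180$.\qedhere
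\end{description}
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc|cc|ccc}
 & $\alpha_1$ & $\alpha_2$ & $\beta_1$ & $\beta_2$ & $\sigma$ & $\delta$ & $W_a$ & $W_b$ & $W_c$\\ \hline
I   & 216 & 168 & 216 & 168 & 72 & 72 & 384 & 384 & 528\\
II  & 180 & 186 & 252 & 114 & 108 & 108 & 366 & 438 & 582\\
III & 246 & 118 & 171 & 123 & 114 & 44 & 364 & 395 & 382\\
IV  & 170 & 192 & 126 & 130 & 128 & 60 & 362 & 474 & 376\\
V   & 180 & 180 & 120 & 120 & 120 & 60 & 360 & 420 & 360\\
VI  & 210 & 150 & 180 & 180 & 60 & 60 & 360 & 360 & 480\\
VII & 180 & 180 & 180 & 180 & 90 & 90 & 360 & 450 & 540
\end{tabular}
\caption{Lower bounds for the weights of short runs and of faces.}
\label{runs}
\end{table}

\begin{proposition}\label{curv}
In each row, every $s$-diagram has at least two marked vertices. In rows I to IV, an $s$-diagram with $k$ marked vertices has at most $1086k$ edges.
\end{proposition}
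\begin{proof}
Suppose that the diagram has $V$ vertices, $N$ edges and $h$ inner faces, and write $\theta(u)$ for the angle sum at a vertex $u$. There are $2N$ corners and the transfers cancel in total, so Euler's formula gives
\[
\sum_{u}\bigl(360-\theta(u)\bigr)+\sum_f\bigl(360-W(f)\bigr)=360\,(V-N+h+1)=720 .
\]
By Lemmas~\ref{vsum} and~\ref{fsum}, unmarked vertices and inner faces contribute at most $0$, and the outer face contributes at most $360$. A marked vertex contributes less than $360$. Hence $k\geq2$.

In rows I to IV each inner face contributes at most $-2$, so $h\leq180(k-1)$. By Lemma~\ref{vsum}, an unmarked vertex has degree at least $2$, and has degree at least $3$ if it is the tail of an edge. Sharing each unmarked vertex equally among its edge ends gives $V-k\leq(\frac13+\frac12)N$. Since $N=V+h-1$, it follows that $N\leq6(k+h-1)\leq1086k$.
\end{proof}

\section{Finding free abelian subgroups}
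We now turn to the pairs that are not admissible. Since $F(r,n)$ has finite index in $E$, it is enough to find $\Z^2$ in $E$.

\begin{lemma}\label{fix}
If $X$ is contractible, then each non-trivial finite soluble subgroup of $E$ fixes exactly one vertex of $X$.
\end{lemma}
\begin{proof}
Such a subgroup has a non-trivial normal $p$-subgroup $P$ for some prime $p$. By Smith theory \cite[VII.10]{brown}, the fixed set of a finite $p$-group acting on a contractible finite-dimensional complex is non-empty and acyclic mod $p$. The fixed set of $P$ consists of vertices, so it is a single vertex. As $P$ is normal, the whole subgroup fixes this vertex.
\end{proof}

\begin{proposition}\label{flats}
The group $E$ contains $\Z^2$ in each of the following cases.
\begin{enumerate}
\item $n\geq3$ and $r\equiv-1$.
\item $n\geq8$ is even and $r\equiv n/2-1$, or $n=8$ and $r\equiv5$.
\item $n=6$ and $r\equiv2,3$ or $4$.
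\item $n=5$ and $r\equiv2$ or $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
\mbox{}
\begin{description}
\item[Case 1.] \hfill\\
This case is well known, and we include the short argument. Here $R=y^{r+1}(y^{-1}t)^2$, so $z=y^{r+1}$ is central and $E/\langle z\rangle$ is the triangle group $\Delta(r+1,2,n)$. This group is infinite, because $n\geq3$ divides $r+1\geq5$. Hence $H_2(\Delta;\Q)=\Q$. On the other hand $H_2(E;\Q)=0$, because $E$ has two generators, two relators and finite abelianisation. So $z$ has infinite order. Together with a lift of an element of infinite order in $\Delta$, it generates $\Z^2$.

\item[Case 2.] \hfill\\
Row VII applies with $s=r$, so $A$ and $B$ embed in $E$ by Proposition~\ref{curv} and Lemma~\ref{reduce}. In the universal cover of $L$, collapse each lift of $K(A,1)$ and $K(B,1)$ to a point. The result is a simply connected square complex $Y$ on which $E$ acts. Its vertex links are the Cayley graphs of $\Z$ and of $\Z_n$ for the generators $1$ and $r$. By (\ref{girth}) these have girth at least $4$, so $Y$ is CAT(0) \cite[II.5]{bh}.

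Colour the faces of the unit square grid like a chessboard. In black faces make the horizontal sides long and the vertical sides short, and in white faces do the opposite. Direct every horizontal edge to the right. If $r\equiv n/2-1$, direct every vertical edge upwards. If $n=8$ and $r\equiv5$, direct every vertical edge from its end at even height to its end at odd height.

Opposite sides of a face have the same length and direction, so (D1) holds. Every corner has one long and one short side, so (D3) holds and every vertex is pure. The vertex types are $(2,2)$ in the first case and $(3,1)$, $(1,3)$ in the second, so (D2) holds with $s=r$.

Join the centre of each face to its four corners. This tiles the plane by squares, one for each edge of the grid. By (D1) and (D2) the tiling maps cellularly to $Y$, equivariantly for a homomorphism $\rho\colon(2\Z)^2\to E$. By (D3), each vertex link of the tiling maps to a closed path of length $4$ without backtracking in a graph of girth at least $4$. So the map is a local isometry, and hence an isometric embedding \cite[II.4.14]{bh}. Therefore $\rho$ is injective.

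\item[Case 3.] \hfill\\
Row VI, VIII or V applies with $s=r$. So $X$ is contractible, and the vertices $y^iv$ are distinct by Lemma~\ref{reduce} b. Put $t_i=y^ity^{-i}$, which fixes $y^iv$. The relation $y^rt=t^ry$ gives
\begin{equation}\label{tri1}
t_r\cdot t_{-1}^{\,r}=t^ry^{-r}\,t^ry=t_0^{\,r+1}.
\end{equation}
If $r\equiv4$, the same relation shows that $t_0t_r$, $t_rt_{r-1}$ and $t_{-1}^2$ are all equal to $t^{-1}y^{1-r}$. Conjugating by $y^{-1}$ gives $t_{-1}t_{r-1}=t_{-2}^2$, and so
\begin{equation}\label{tri2}
(t_{-1}t_rt_{-1}^{-1})\cdot t_{-2}^2=t_{-1}t_rt_{r-1}=t_{-1}^3 .
\end{equation}
Use (\ref{tri1}) if $r\equiv2$ or $3$, and (\ref{tri2}) if $r\equiv4$. In each case the two factors on the left and their product have orders $2$, $3$ and $6$ in some order. They therefore define a homomorphism to $E$ from the Euclidean triangle group $\Delta(2,3,6)$.

Every proper quotient of $\Delta(2,3,6)$ is finite and soluble. By Lemma~\ref{fix}, each of the three elements fixes just one vertex. These vertices are not all the same, so by Lemma~\ref{fix} again the image is infinite. Hence $\Delta(2,3,6)$ embeds in $E$, and it contains $\Z^2$.

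\item[Case 4.] \hfill\\
Here $r\geq7$. Edjvet and Juh\'asz \cite[Theorem 1.2]{ej} prove that the relative presentation $\langle t,u\mid t^5,\ t^2utu^{-r}\rangle$ is aspherical for $r\geq7$, and \cite[Section 2]{ej} shows that it is our presentation of $E$ up to a change of generators of $A$ and $B$. It follows that $\pi_2L=0$ (see \cite{bp,bew}), so $X$ is contractible. Also $y$ has infinite order \cite[Corollary 1.3]{ej}.

Put $(a,b,u)=(y^r,y^{-1},t)$ if $r\equiv3$, and $(a,b,u)=(y^{-1},y^r,t^3)$ if $r\equiv2$. Then $R$ is conjugate in $G$ to $aubu^2$. Let $d=u^2au$, $g=u^{-2}au^2$ and
\[
z=ab^{-1}=y^{\eta(r+1)},\qquad \eta=\pm1 .
\]
One application of $R$ gives $b^{-1}=d$, and so two applications give $ad=da$. Using $u^5=1$, we find
\[
gz=gad=u^{-2}(ad)uau=u^{-2}(da)uau=au^{-1}(da)u=au^{-1}(ad)u=(au^{-1})^2g .
\]
Thus $z=w^2$ in $E$, where $w=g^{-1}au^{-1}g$. The calculation applies $R$ five times. So in $G$ the commutator $wzw^{-1}z^{-1}$ is a product of at most ten conjugates of $R^{\pm1}$.

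We claim that $w\notin A$. Let $\psi\colon E\to\Z_{r-1}$ send $y$ to $1$ and $t$ to $0$. Then $\psi(w)=\psi(a)=\eta$. If $w$ were in $A$, then $r$ would be odd and $w=y^{\eta(r+1)/2}$. This gives $\psi(w)=\eta+\eta(r-1)/2\neq\eta$, proving the claim.

Suppose that $E$ does not contain $\Z^2$, and let $H=\langle y,w\rangle$. The element $z$ is central in $H$, so $H/\langle z\rangle$ is a torsion group. A non-trivial element of finite order in $H$ would fix a unique vertex of $X$, and $z$ would then fix that vertex too, which is impossible. So $H$ is torsion-free and acts freely on $X$, and it has cohomological dimension at most $2$. A group of cohomological dimension at most $2$ with non-trivial centre has free commutator subgroup \cite[Theorem 8.8]{bieri}. Every element of $[H,H]$ has a central power, so $[H,H]$ is cyclic. Hence $H/\langle z\rangle$ is a finitely generated soluble torsion group, and is finite. A torsion-free group whose centre has finite index is abelian, so $y$ and $w$ commute.

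Now consider the 2-complex $X/\langle z\rangle$. It is a $K(\Z,1)$, so it has no non-zero 2-cycles. The abelian group $H/\langle z\rangle$ permutes its 2-cells freely, and has order at least $2(r+1)\geq16$ because $w\notin A$. The path in $X$ that starts at $v$ and spells $z$ projects to a 1-cycle $\lambda$ with $y\lambda=\lambda$. The cycles $\lambda$ and $w\lambda$ have no edge in common, again because $w\notin A$.

Our expression for $wzw^{-1}z^{-1}$ gives a 2-chain $c$ in $X/\langle z\rangle$, supported on at most ten cells, with $\partial c=w\lambda-\lambda\neq0$. This boundary is fixed by $y$ and is negated by $w$, since $w^2=z$. A 2-chain is determined by its boundary, so $yc=c$ and $wc=-c$. The support of $c$ is therefore non-empty and invariant under $H/\langle z\rangle$, and so it has at least $16$ cells. This is a contradiction.\qedhere
\end{description}
\end{proof}

\section{The classification}

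\begin{theorem}\label{main}
Let $r\geq4$ and $n\geq2$.
\begin{enumerate}
\item If $r\equiv0$ or $1\pmod n$, or if $n=4$ and $r\equiv2\pmod4$, then $F(r,n)$ is finite.
\item If $(r,n)$ is admissible, then $F(r,n)$ is a torsion-free non-elementary hyperbolic group. The presentation (\ref{pres}) is aspherical and satisfies the isoperimetric inequality
\[
\mathrm{Area}\leq1086\times\mathrm{Length}.
\]
\item In every other case $F(r,n)$ contains $\Z^2$, and so is not hyperbolic.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is known; see \cite[Theorem 1.1]{ej}.

For part 2, let $(r,n)$ be admissible, so that $n\geq 7$, $r\not\equiv0,\pm1$ and $2r\not\equiv-2$. We choose $s=r$, or an inverse $s$ of $r$ mod $n$, so that one of rows I to IV applies.
\begin{itemize}
\item If $2r\equiv0$, use row III with $s=r$.
\item If $r\equiv-2$ or $2r\equiv-1$, use row IV with $s=-2$.
\item If $r\equiv-3$, then $n\neq8$. If $n\geq9$, use row II with $s=r$. If $n=7$, use row I with $s=2$.
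\item In all remaining cases use row I with $s=r$.
\end{itemize}
After reversing its arrows if necessary, every $r$-diagram is an $s$-diagram. By Proposition~\ref{curv}, all parts of Lemma~\ref{reduce} hold with $C=1086$. This gives asphericity and the isoperimetric inequality, and a linear isoperimetric inequality implies hyperbolicity \cite[Theorems 6.5.3 and 6.6.1]{hrr}. By asphericity, $F(r,n)$ is torsion-free and has Euler characteristic $1-n+n=1$, so it is not infinite cyclic. It is infinite by Lemma~\ref{reduce} b, and hence it is non-elementary.

For part 3, suppose that neither part 1 nor part 2 applies. If $n\leq4$, then $n\geq3$ and $r\equiv-1$. If $n=5$ or $6$, then $r\equiv-1$ or we are in case 3 or 4 of Proposition~\ref{flats}. If $n\geq7$, then $n$ divides $2r+2$, or $n=8$ and $r\equiv5$, and these are covered by cases 1 and 2. So Proposition~\ref{flats} applies in every case.
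\end{proof}

\end{document}
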